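\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\g}{\mathsf{g}}
\newcommand{\Sd}{S_{\mathrm{diff}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}

\title{BFV analysis of relativistic branes and their covariant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard Batalin--Fradkin--Vilkovisky action of a relativistic $p$-brane has degree $p$ in the ghost momenta. The least degree, or rank, compatible with locality and covariance is determined for every $p\geq2$ and every positive codimension in Minkowski space. It equals one when the induced metric is required to be nondegenerate, and $2\lfloor p/2\rfloor$ as soon as the metric is allowed to degenerate on the constraint set. Rank one is also attained by nondegenerate branes in any Lorentzian target, and by spacelike Dirac--Born--Infeld data.
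\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A relativistic particle has a single constraint, the mass-shell condition, and its constraint algebra is trivial. One dimension higher, the two constraints of a string close on a Lie algebra. For a membrane, and more generally for a $p$-brane with $p\geq2$, the bracket of two Hamiltonian constraints involves the induced metric, so that structure functions take the place of structure constants.

The Batalin--Fradkin--Vilkovisky (BFV) formalism \cite{FV75,BV77,FF78} encodes such an algebra in one odd functional $S$ with $\{S,S\}=0$, called the BFV action or BRST charge. Its degree in the ghost momenta is the \emph{rank}. Lie algebras give rank at most one, and so does General Relativity, in spite of its structure functions. A higher rank signals further layers of structure functions, which appear in the path integral as self-interactions of the ghosts. Henneaux found that the $p$-brane has rank $p$ \cite{Hen83}, and branes have been the standard example of higher rank ever since.

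The rank, however, belongs to a presentation of a theory. It can change when the constraints are replaced by equivalent ones, or when the structure functions are chosen differently. In finite dimensions it can even be brought to zero near any regular point, by abelianising the constraints \cite{Hen85,HT92}. In field theory abelianisation generally destroys locality or covariance, and the meaningful quantity is the least rank among presentations that keep both. To our knowledge, this quantity has not been determined for branes.

In this paper we compute it, and find that it depends on which configurations are admitted. If the induced metric is nondegenerate, the Hamiltonian constraint can be built from the normal part of the momentum alone. The constraints then obey exactly the algebra of General Relativity, and the rank is one for every $p$. This choice is singular where the metric degenerates, as it does at cusps, along string-like spikes and on massless point-like configurations. Such configurations cannot simply be dismissed, since the evolution of regular data produces cusps \cite{EH09}.

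We show that smoothness at a single degenerate point is very restrictive. It forces the Taylor series of any covariant BFV action to be a polynomial, and fixes enough of its terms to bound the rank from below. For even $p$ the bound is Henneaux's value. For odd $p$ it is smaller by one, and we attain it by a canonical transformation that generalises the passage to left- or right-moving constraints for the string.

\subsection*{Literature overview}
The closest earlier result is the action of rank $p$ in \cite{Hen83}, which gives an upper bound for the quantity we study. We rederive it in closed form in Theorem \ref{thm:poly}(a), because its individual terms enter our argument. Lagrangian treatments of the membrane, such as \cite{FK87}, can use the closed algebra of worldvolume diffeomorphisms. They work with a larger set of fields, whereas our question concerns the canonical phase space.

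The algebra that we find on nondegenerate configurations is the hypersurface deformation algebra of Dirac and Teitelboim \cite{Dir64,Tei73}. When the worldvolume fills the target, our Hamiltonian constraint reduces to their generator of normal deformations, and Theorem \ref{thm:one} extends it to arbitrary codimension. The form of the resulting BFV action is the one found for gravity by Fradkin and Vilkovisky \cite{FV75}. It is also well known that the constraints simplify in light-cone variables, at the price of manifest Lorentz invariance (see e.g.\ \cite{Hop96} and Remark \ref{rem:lightcone}).

The lower bound rests on a statement in invariant theory, Proposition \ref{prop:formal}. One step of its proof follows the division argument for composite functions of Moussu--Tougeron and Malgrange \cite{MT76,Mal77}.

\subsection*{Summary of results}
The values of $(\partial_iX,P)$ that solve the constraints of a $p$-brane in $D$-dimensional Minkowski space form a set $\mathcal C$. A point of $\mathcal C$ is \emph{degenerate} if the induced metric $g_{ij}=\partial_iX\cdot\partial_jX$ is. A choice of admissible configurations is a nonempty open subset $\mathcal U\subset\mathcal C$, invariant under Lorentz transformations and oriented changes of coordinates. We denote by $\rk(\mathcal U)$ the least rank of a local covariant BFV action that is smooth near $\mathcal U$ (Definition \ref{def:cov}). Any finite number of derivatives is allowed, both in the action and in the redefinition of the constraints.

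\begin{theorem}\label{thm:main}
Let $p\geq2$ and $D\geq p+2$. Then
\[
\rk(\mathcal U)=\begin{cases}
1&\text{if $\mathcal U$ contains no degenerate point,}\\
2\lfloor p/2\rfloor&\text{otherwise.}
\end{cases}
\]
Among actions that do not depend on the orientation of the brane, the least rank is $1$ in the first case and $p$ in the second.
\end{theorem}

The first case follows from Theorem \ref{thm:one}, which holds in any Lorentzian target and is extended to Dirac--Born--Infeld branes in Theorem \ref{thm:DBI}. In the second case the upper bounds are Theorem \ref{thm:poly} and the lower bounds are Theorem \ref{thm:lower}. Finally, Theorem \ref{thm:lorentz} shows that on the whole phase space no Lorentz-equivariant local canonical transformation leads to rank one, even if covariance under reparametrisations is given up.

\section{Background}
In Section \ref{sec:branes} we recall the constraints of a brane. In Section \ref{sec:BFV} we fix our conventions for the BFV formalism, and in Section \ref{sec:cov} we specify the class of actions over which the rank is minimised.

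\subsection{Brane constraints}\label{sec:branes}
Let $\Sigma$ be an oriented $p$-dimensional manifold and $N$ a Lorentzian manifold of dimension $D$ and signature $(-,+,\dots,+)$. Target indices are raised, lowered and contracted with the metric of $N$. The canonical fields are a map $X\colon\Sigma\to N$ and a covector density $P$ of weight one along $X$. We write
\[
e_i=\partial_iX,\qquad g_{ij}=e_i\cdot e_j,\qquad \g=\det(g_{ij}).
\]
At unit tension, the Hamiltonian and momentum constraints are
\begin{equation}\label{e:constraints}
H_0=\tfrac12\left(P^2+\g\right),\qquad H_i=P\cdot e_i .
\end{equation}
The target is Minkowski space everywhere except in Section \ref{sec:one}.

\begin{definition}
We denote by $V=(\mathbb R^D)^{p+1}$ the space of values of $(e_1,\dots,e_p,P)$, with the action of $GL^+(p)$ by linear changes of coordinates and that of the connected Lorentz group. The set $\mathcal C\subset V$ is the common zero locus of \eqref{e:constraints}. A point of $\mathcal C$ is \emph{degenerate} if $\g=0$, in which case also $P^2=0$.
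\end{definition}

\subsection{The Batalin--Fradkin--Vilkovisky formalism}\label{sec:BFV}
We introduce two odd fields of ghost number $1$: a scalar density $c$ of some weight $w\in\mathbb R$, and a vector field $\xi^i$. Their momenta are odd fields of ghost number $-1$: a scalar density $b$ of weight $1-w$, and a covector density $\beta_i$ of weight one. The nonvanishing brackets are $\{X,P\}=\{c,b\}=\{\xi,\beta\}=1$, times the appropriate delta functions. We abbreviate $u_i=\partial_ic$.

Let $U\subset V$ be open and invariant. A \emph{local function} over $U$ depends on finitely many jets of the fields, polynomially on the odd ones and smoothly on the even ones. It is defined whenever $(e,P)\in U$, with no condition on the higher jets. A \emph{local functional} is a local density modulo total derivatives, and is written as an integral. By Euler's identity, a functional that is homogeneous of positive degree in one of the fields is determined by its variational derivative with respect to that field.

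We denote variational derivatives by subscripts. For an odd functional $S$, left and right derivatives with respect to odd fields agree, and the \emph{master equation} reads
\begin{equation}\label{e:CME}
\tfrac12\{S,S\}=\int S_X\cdot S_P+S_c\,S_b+S_{\xi^i}\,S_{\beta_i}=0 .
\end{equation}
The \emph{rank} of a local functional is its degree in $(b,\beta)$.

\subsection{Covariant BFV actions}\label{sec:cov}
The Hamiltonian action of the vector fields of $\Sigma$ on $(X,P,c,b)$ has momentum density and BFV action
\[
J_i=H_i-u_i\,b+w\,\partial_i(c\,b),\qquad \Sd=\int\xi^iJ_i-\xi^j\partial_j\xi^i\,\beta_i .
\]
Equivalently, with $L_\xi c=\xi^iu_i+w\,\partial_i\xi^i\,c$,
\begin{equation}\label{e:Sdiff}
\Sd=\int\xi^iH_i-(L_\xi c)\,b-\xi^j\partial_j\xi^i\,\beta_i .
\end{equation}
We call a local tensor density, or a differential operator with local coefficients, \emph{covariant} if it has the same expression in all oriented charts of $\Sigma$ and is invariant under the connected Poincar\'e group. In particular, it depends on $X$ only through derivatives.

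\begin{definition}\label{def:cov}
A \emph{covariant BFV action} over $U$ is a solution $S=\Sd+\Theta$ of \eqref{e:CME}, for some weight $w$, with the following properties.
\begin{enumerate}
\item $\Theta$ is the integral of a covariant density of ghost number one that does not contain $\xi$.
\item The part of $\Theta$ without ghost momenta is $\int cH$, where
\begin{equation}\label{e:equiv}
H=\mathcal A H_0+\mathcal B^iH_i,\qquad H_0=\mathcal A'H+\mathcal B'^iH_i
\end{equation}
for some covariant differential operators $\mathcal A,\mathcal B,\mathcal A',\mathcal B'$.
\end{enumerate}
It is \emph{orientation-independent} if $\Theta$ has the same expression in all charts. For a nonempty invariant open set $\mathcal U\subset\mathcal C$, we define $\rk(\mathcal U)$ as the least rank of a covariant BFV action over some $U\supset\mathcal U$.
\end{definition}

\begin{remark}
The prescribed dependence on $\xi$ says that $S_{\xi^i}$ generates Lie derivatives of all the fields, so that reparametrisations act geometrically. Because of $\Sd$, the rank is always at least one. Condition (2) says that the constraints differ from \eqref{e:constraints} by an invertible covariant redefinition.
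\end{remark}

Where $\g\neq0$ we use the even and odd quantities
\[
s=g^{ij}u_i\beta_j,\qquad \tau=g^{ij}u_iH_j .
\]
Notice that $s^{p+1}=0$, and that $c^2=0$ and $g^{ij}u_iu_j=0$. Although $u_i$ is not a tensor density for $w\neq0$, it behaves as one in any expression multiplied by $c$.

\begin{lemma}\label{lem:reduced}
Let $\Theta$ be an odd, reparametrisation-invariant local functional that does not contain $\xi$. Then $\Sd+\Theta$ solves the master equation if and only if
\begin{equation}\label{e:reduced}
\int\Theta_X\cdot\Theta_P+\Theta_c\,\Theta_b+J_i\,\Theta_{\beta_i}=0 .
\end{equation}
If $\Theta=\int c\,\theta(X,e,P,s)$, the left-hand side equals
\begin{equation}\label{e:pointwise}
\int c\left(\Delta\theta+\tau\,\frac{\partial\theta}{\partial s}\right),\qquad
\Delta\coloneqq u_i\,\frac{\partial\theta}{\partial P}\cdot\frac{\partial}{\partial e_i},
\end{equation}
where $\Delta$ also acts on the metric contained in $s$.
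\end{lemma}

\begin{proof}
We have $\{\Sd,\Sd\}=0$, as for any Hamiltonian Lie algebra action. The part of $\{\Sd,\Theta\}$ that is linear in $\xi$ is the Lie derivative of $\Theta$, and vanishes. The remaining terms of \eqref{e:CME} give \eqref{e:reduced}.

For the second statement, $\int\Theta_X\cdot\Theta_P$ is the variation of $\Theta$ along $\delta X=c\,\partial\theta/\partial P$. Since $c^2=0$, only the part $u_i\,\partial\theta/\partial P$ of $\delta e_i$ contributes, and we obtain $\int c\,\Delta\theta$. Next, $\Theta_b=0$ and $\Theta_{\beta_i}=c\,g^{ij}u_j\,\partial\theta/\partial s$. The ghost part of $J_i$ is a combination of $u_ib$ and $c\,\partial_ib$, and both give zero when contracted with $\Theta_{\beta_i}$. The term $H_i\Theta_{\beta_i}$ is the second summand of \eqref{e:pointwise}.
\end{proof}

\section{Nondegenerate Branes --- Rank One}\label{sec:one}
In this section $N$ is an arbitrary Lorentzian manifold of dimension $D\geq p+1$. Lemma \ref{lem:reduced} and its proof hold unchanged, in local coordinates on $N$. Where $\g\neq0$ we set
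\[
\varsigma=\operatorname{sign}(\g),\qquad P_\perp=P-g^{ij}H_i\,e_j,\qquad R=\sqrt{-\varsigma P_\perp^2},
\]
and we work on the open set $U_{\mathrm{reg}}$ defined by $\g\neq0$ and $\varsigma P_\perp^2<0$.

\begin{theorem}\label{thm:one}
The set $U_{\mathrm{reg}}$ contains every solution of \eqref{e:constraints} with $\g\neq0$. On it, $H_0$ can be replaced by $H=\sqrt{|\g|}-R$, and for $w=0$ the functional
\begin{equation}\label{e:rankone}
S=\Sd+\int c\left(\sqrt{|\g|}-R\right)-\varsigma\,c\,g^{ij}\partial_ic\,\beta_j
\end{equation}
solves the master equation. In Minkowski space it is an orientation-independent covariant BFV action of rank one.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:one}}
We first compare the two sets of constraints, and then check the master equation.

\begin{proof}[Proof. Part 1]
On a solution of \eqref{e:constraints} with $\g\neq0$ we have $P_\perp=P$ and $\varsigma P^2=-|\g|<0$, which is the first claim. From $P_\perp^2=P^2-g^{ij}H_iH_j$ we get
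\[
\big(\sqrt{|\g|}+R\big)\,H=|\g|+\varsigma P_\perp^2=\varsigma\left(2H_0-g^{ij}H_iH_j\right).
\]
The factor $\sqrt{|\g|}+R$ is smooth and positive on $U_{\mathrm{reg}}$, so both relations \eqref{e:equiv} hold.
\end{proof}

\begin{proof}[Proof. Part 2]
We apply Lemma \ref{lem:reduced} to $\theta=H-\varsigma s$. The vector
\[
n\coloneqq\frac{\partial\theta}{\partial P}=\frac{\varsigma P_\perp}{R}
\]
satisfies $n\cdot e_i=0$ and $n\cdot P=-R$. Hence $\Delta g_{ij}=0$, $\Delta s=0$ and $\Delta H_i=-R\,u_i$. Applying $\Delta$ to $R^2=\varsigma(g^{ij}H_iH_j-P^2)$ gives $\Delta R=-\varsigma\tau$. Therefore $\Delta\theta=\varsigma\tau$, while $\partial\theta/\partial s=-\varsigma$, and \eqref{e:pointwise} vanishes.
\end{proof}

\begin{remark}
The identity $\Delta g_{ij}=0$ is what removes the higher structure functions. The constraint $H_0$ moves the brane along $P$, which is normal to it only on the constraint set, whereas $H$ moves it along a normal vector everywhere.

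The result persists if the brane is coupled to a $(p+1)$-form $C$ on $N$. One replaces $P$ by $P-C(\,\cdot\,,e_1,\dots,e_p)$ in $H$, which leaves $H_i$ unchanged. The new terms in $\Delta H$ contain $C$ with two arguments equal to $n$, and vanish.
\end{remark}

\subsection{Dirac--Born--Infeld branes}
We now add a one-form $A$ on $\Sigma$, with curvature $F=dA$ and momentum $E^i$, and write $\kappa_i=F_{ij}E^j$. The constraints are \cite{LvU97,BT98}
\begin{equation}\label{e:DBI}
P^2+g_{ij}E^iE^j+\det(g+F),\qquad H_i+\kappa_i,\qquad\partial_iE^i .
\end{equation}
The last one has an odd scalar ghost $\gamma$, with momentum $\bar\gamma$. For $w=0$, the momentum density entering $\Sd$ becomes
\[
J_i=H_i+\kappa_i-A_i\,\partial_jE^j-u_i\,b-\partial_i\gamma\,\bar\gamma .
\]

\begin{theorem}\label{thm:DBI}
On the open set where $g$ is positive definite and $P_\perp$ is timelike, define
\[
h=\sqrt{\det(g+F)+g_{ij}E^iE^j+g^{ij}\kappa_i\kappa_j},\qquad v^i=c\,g^{ij}u_j .
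\]
This set contains all solutions of \eqref{e:DBI} with $g$ positive definite. On it, the first constraint can be replaced by $h-R$, and the master equation has the solution $\Sd+\Theta$ of rank one, where
\[
\Theta=\int c\,(h-R)+E^i\partial_i\gamma-v^i\left(\beta_i-A_i\bar\gamma\right).
\]
\end{theorem}

\begin{proof}
The difference between $h^2+P_\perp^2$ and the first constraint is $g^{ij}(\kappa_i-H_i)(\kappa_j+H_j)$. Since $h>0$ and $h^2+P_\perp^2=(h-R)(h+R)$, this proves the first two claims.

Equation \eqref{e:reduced} now has additional terms for the pairs $(A,E)$ and $(\gamma,\bar\gamma)$. We have $\Theta_b=0$, $\Theta_P=c\,n$ and $\Theta_{E^i}=c\,\partial h/\partial E^i+\partial_i\gamma$. Using $c^2=0$, we find
\begin{align*}
\int\Theta_X\cdot\Theta_P&=\int v^iH_i,&
\int\Theta_{A_i}\Theta_{E^i}&=\int v^i\left(\kappa_i-\partial_i\gamma\,\bar\gamma\right),\\
\int\Theta_\gamma\Theta_{\bar\gamma}&=-\int v^iA_i\,\partial_jE^j,&
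\int J_i\,\Theta_{\beta_i}&=-\int v^iJ_i .
\end{align*}
The first equality is the computation in Part 2 above, and the second uses the identity of Appendix \ref{app:BI}. The four terms add up to $\int v^iu_i\,b=0$.
\end{proof}

\section{Degenerate Branes --- Polynomial BFV Actions}
We return to Minkowski space and look for actions defined on all of $V$. In this section $w=-1$. When $p=2q+1$ is odd, we use the even quantity
\[
m^i=\varepsilon^{i_1j_1\dots i_qj_q\,i}\;u_{i_1}\beta_{j_1}\cdots u_{i_q}\beta_{j_q},
\]
where $\varepsilon$ is the Levi-Civita symbol.

\begin{theorem}\label{thm:poly}
For $0\leq k\leq p$, the functional
\begin{equation}\label{e:Tk}
T_k=\tfrac12(-1)^k(k+1)\int c\,\g\,s^k
\end{equation}
is polynomial and nonzero. Moreover:
\begin{enumerate}
\item[(a)] \textup{(Henneaux \cite{Hen83})} The functional
\[
S_{\mathrm H}=\Sd+\tfrac12\int c\,P^2+\sum_{k=0}^{p}T_k
\]
is an orientation-independent covariant BFV action over $V$, of rank $p$.
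\item[(b)] If $p=2q+1\geq3$, the functionals
\[
S_\pm=\Sd+\tfrac12\int c\,P^2+\sum_{k=0}^{p-1}T_k\pm\frac1{q!}\int c\,m^i\left(2u_i\,b-H_i\right)
\]
are covariant BFV actions over $V$, of rank $p-1$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:poly}}
The first part of the proof deals with $S_{\mathrm H}$. In the second part we remove its top term by a canonical transformation.

\begin{proof}[Proof. Part 1]
Since the $u_i$ and the $\beta_j$ anticommute, the coefficients of $s^k$ are $k\times k$ minors of $g^{-1}$. Multiplication by $\g$ turns them into complementary minors of $g$, up to sign. Thus $T_k$ is polynomial, of degree $k$ in $\beta$ and $2(p-k)$ in $X$. Clearly $T_0\neq0$. For $1\leq k\leq p$, the derivative $(T_k)_{\beta_i}$ at $g_{ij}=\delta_{ij}$ is a nonzero multiple of $c\,s^{k-1}u_i\neq0$.

The action $S_{\mathrm H}$ corresponds to $\theta=\frac12(P^2+\g f(s))$ with $f(s)=(1+s)^{-2}$. Here $\partial\theta/\partial P=P$, so that
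\[
\Delta g_{ij}=u_iH_j+u_jH_i,\qquad\Delta\g=2\g\,\tau,\qquad\Delta s=\tau s .
\]
Consequently
\[
\Delta\theta+\tau\,\frac{\partial\theta}{\partial s}=\tfrac12\,\g\,\tau\,\big(2f+(1+s)f'\big)=0 .
\]
This proves the master equation where $\g\neq0$, and hence everywhere, since $S_{\mathrm H}$ is polynomial.
\end{proof}

\begin{remark}
For $p=1$, the term $T_1$ expresses the fact that two Hamiltonian constraints close on the momentum constraint. It disappears if $H_0$ is traded for $H_0\mp H_1$, which closes on itself. That change is generated by a multiple of $\int c\,\beta$, and the second part of the proof uses the analogue of this functional in odd dimension.
\end{remark}

\begin{proof}[Proof. Part 2]
Let $\lambda\in\mathbb R$ and
\[
K=\frac{\lambda}{q+1}\int c\,m^i\beta_i .
\]
Its integrand is a covariant density of weight one and ghost number zero. Since $K$ depends only on $c$ and $\beta$, its time-one flow is the shift
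\[
\xi^i\mapsto\xi^i+\eta^i,\qquad b\mapsto b+\phi,
\]
where $\eta^i$ and $\phi$ are the left variational derivatives of $K$ with respect to $\beta_i$ and $c$. The contraction $\langle x_1,\dots,x_p\rangle$ of $p$ odd covectors with $\varepsilon$ is symmetric in its arguments, and $m^i\beta_i$ is this contraction on $q$ copies of $u$ and $q+1$ copies of $\beta$. Hence
\[
\eta^i=-\lambda\,c\,m^i,\qquad\phi=\lambda\,m^i\beta_i+(\text{a multiple of }c),\qquad L_\eta c=-2\lambda\,c\,m^iu_i .
\]

The shift affects only the summand $\Sd$ of $S_{\mathrm H}$. The reparametrisation invariance of $K$ reads
\[
\int(L_\xi c)\,\phi+\left(\xi^j\partial_j\eta^i+\eta^j\partial_j\xi^i\right)\beta_i=0 .
\]
It shows that the shift creates no new term containing $\xi$. Setting $\xi=\eta$, it also gives $\int\eta^j\partial_j\eta^i\beta_i=-\frac12\int(L_\eta c)\phi$. By \eqref{e:Sdiff}, the shift therefore adds to $S_{\mathrm H}$ the functional
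\begin{multline}\label{e:shift}
\int\eta^iH_i-(L_\eta c)\,b-\tfrac12(L_\eta c)\,\phi\\
=\lambda\int c\,m^i(2u_i\,b-H_i)+\lambda^2\int c\,(m^iu_i)(m^j\beta_j).
\end{multline}

To evaluate the last term, take commuting variables $x,y,x',y'$ and products ordered by increasing $i$. Then
\[
\prod_i(xu_i+y\beta_i)\prod_i(x'u_i+y'\beta_i)=(-1)^{p(p-1)/2}(xy'-yx')^p\prod_i(u_i\beta_i).
\]
The coefficient of $x^{q+1}y^qx'^qy'^{q+1}$ on the left is $(m^iu_i)(m^j\beta_j)/(q!\,(q+1)!)^2$. On the right it is $\binom pq\prod_i(u_i\beta_i)$, because $p(p-1)/2\equiv q$ modulo $2$. As $\g\,s^p=p!\prod_i(u_i\beta_i)$, we conclude that
\[
(m^iu_i)(m^j\beta_j)=q!\,(q+1)!\;\g\,s^p .
\]
Since $T_p=-(q+1)\int c\,\g\,s^p$, the last term of \eqref{e:shift} equals $-\lambda^2(q!)^2\,T_p$. For $\lambda=\pm1/q!$ the shift thus takes $S_{\mathrm H}$ to $S_\pm$, which therefore solves the master equation.

The two new terms have ranks $q$ and $q+1$, and $1\leq q<q+1\leq p-1$. So the constraints are unchanged, and the rank is $p-1$, as $T_{p-1}$ is still present.
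\end{proof}

\section{Degenerate Branes --- Lower Bound}
We now show that the actions of the previous section cannot be improved upon, however small a neighbourhood of a degenerate point one chooses.

\begin{theorem}\label{thm:lower}
Let $p\geq2$ and $D\geq p+2$, and let $U$ contain a degenerate point $z_0\in\mathcal C$. Every covariant BFV action over $U$ has rank at least $p-1$. The rank is at least $p$ if $p$ is even, or if the action is orientation-independent.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:lower}}
The proof has three parts. We first replace the action by a polynomial one, then list the terms that it can contain, and finally extract from the master equation a recursion that determines the terms \eqref{e:Tk}.

\begin{proof}[Proof. Part 1]
Dilations of the coordinates of $\Sigma$ assign the following \emph{dimensions}:
\[
[\partial_i]=1,\quad[X]=0,\quad[P]=p,\quad[c]=pw,\quad[b]=p(1-w),\quad[\beta]=p+1 .
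\]
Consider the Taylor series of a covariant density at the jet with $(e,P)=z_0$ and all higher derivatives of $X$ and $P$ equal to zero. Group its terms according to their degrees in the higher jets and in the odd jets of each order. The coefficient of each group is the Taylor series at $z_0$ of an equivariant map from $U$ to a finite-dimensional space of tensor densities. By Proposition \ref{prop:formal}, each coefficient is a polynomial in $(e,P)$.

Only finitely many monomials in the odd jets occur. For each of them the remaining factors have a fixed total dimension, and each such factor has positive dimension. Hence the whole Taylor series is a polynomial. The same argument applies to the coefficients of a covariant differential operator.

Taking Taylor series commutes with products, total derivatives and variational derivatives. It therefore preserves \eqref{e:equiv} and \eqref{e:reduced}, and does not increase the rank. So we may assume that $\Theta,\mathcal A,\mathcal B,\mathcal A',\mathcal B'$ are polynomial.

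If $\mathcal A$ or $\mathcal A'$ were zero, \eqref{e:equiv} would make $H_0$ vanish whenever $P$ vanishes identically, which is false. Their dimensions are $-p(1+w)$ and $p(1+w)$. A nonzero polynomial operator has nonnegative dimension, and is a constant if its dimension is zero. Hence $w=-1$ and $\mathcal A$ is a nonzero constant, which we normalise to $1$ by rescaling $c$ and $b$ inversely. The operators $\mathcal B^i$ have dimension $p-1$, so they do not contain $P$. Thus
\begin{equation}\label{e:Hnormal}
H=\tfrac12P^2+(\text{terms linear in }P)+\tfrac12\,\g .\qedhere
\end{equation}
\end{proof}

\begin{remark}
This is the only place where the degenerate point is used. On $U_{\mathrm{reg}}$ one can divide by $\g$, so that there are covariant densities of negative dimension and the counting below does not apply.
\end{remark}

\begin{proof}[Proof. Part 2]
Consider a monomial of $\Theta$ with $d$ derivatives in total, and of degrees $a$, $l$ and $k$ in $P$, $b$ and $\beta$ respectively. It has degree $k+l+1$ in $c$, and its dimension is $p$. This gives
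\[
k+d=p\,(2-a-l).
\]
The left-hand side counts the lower indices of the monomial. Accordingly, we write $\Theta=\Theta^{(0)}+\Theta^{(1)}+\Theta^{(2)}$, where $\Theta^{(r)}$ has $rp$ lower indices and degree $2-r$ in $(P,b)$.

In $\Theta^{(0)}$ there are no derivatives, so $c$ occurs only once, and \eqref{e:Hnormal} gives $\Theta^{(0)}=\frac12\int c\,P^2$. The functional $\Theta^{(2)}$ contains neither $P$ nor $b$, and its part without $\beta$ is $T_0$.

Next, $\Theta^{(1)}=\int P\cdot Z+Yb$ with $Z=\Theta^{(1)}_P$ and $Y=\Theta^{(1)}_b$. Both $Z$ and $Y$ are $SL(p)$-invariant polynomials in the jets of $X$, $c$ and $\beta$, with exactly $p$ lower indices. These indices must all be contracted with a single $\varepsilon$. So $X$ enters only through products $e_{i_1}\wedge\dots\wedge e_{i_r}\in\Lambda^r\mathbb R^D$, linearly, with $r\leq p\leq D-2$. For such $r$, a nonzero Lorentz-equivariant linear map from $\Lambda^r\mathbb R^D$ to scalars requires $r=0$, and one to vectors requires $r=1$ and is a multiple of the identity. Hence
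\[
\Theta^{(1)}=\int\eta^iH_i+Y\,b,
\]
where $\eta^i$ is odd, $Y$ is even, and both depend only on the jets of $c$ and $\beta$.

At most one factor $c$ in a monomial is undifferentiated. A monomial of degree $k$ in $\beta$ has degree $k+1$ in $c$ if it belongs to $Z=\eta^ie_i$, and degree $k+2$ if it belongs to $Y$. In both cases it has at least $2k+1$ lower indices. Therefore
\begin{equation}\label{e:degree}
\deg_\beta\eta,\ \deg_\beta Y\leq\left\lfloor\frac{p-1}2\right\rfloor .
\end{equation}
Finally, a reflection of the coordinates changes the sign of $\Theta^{(1)}$. So $\Theta^{(1)}=0$ if the action is orientation-independent.
\end{proof}

\begin{proof}[Proof. Part 3]
We collect the terms of \eqref{e:reduced} that are linear in $P$ and do not contain $b$. Since $\Theta_P=cP+\eta^ie_i$ and $\eta^i\eta^j\partial_i\partial_jX=0$, the first summand contributes
\[
\int\big(\Theta^{(2)}_X\,c\big)\cdot P+H_i\,\eta^j\partial_j\eta^i .
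\]
The second contributes $\int H_i\,\eta^i_*[Y]$, where $\eta_*$ is the linearisation of $\eta$ with respect to $c$. The third contributes $\int H_i\,\Theta^{(2)}_{\beta_i}$. Varying the sum with respect to $P$, we obtain
\begin{equation}\label{e:linearP}
\Theta^{(2)}_X\,c+e_i\left(\Theta^{(2)}_{\beta_i}+\zeta^i\right)=0,\qquad
\zeta^i\coloneqq\eta^j\partial_j\eta^i+\eta^i_*[Y].
\end{equation}
Observe that $\zeta$ does not depend on $X$. Let $\zeta_{p-1}$ be its part of degree $p-1$ in $\beta$. It vanishes if $p$ is even, by \eqref{e:degree}, and also if the action is orientation-independent.

Let $T'_k$ be the part of $\Theta^{(2)}$ of degree $k$ in $\beta$ and $2(p-k)$ in $X$. For $0\leq k\leq p-1$, the part of \eqref{e:linearP} of degree $k$ in $\beta$ and $2(p-k)-1$ in $X$ is
\begin{equation}\label{e:recursion}
(T'_k)_X\,c+e_i\,(T'_{k+1})_{\beta_i}=\begin{cases}
0&k\leq p-2,\\
-e_i\,\zeta^i_{p-1}&k=p-1.
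\end{cases}
\end{equation}
The vectors $e_i$ are generically independent. Hence \eqref{e:recursion} determines the polynomials $(T'_{k+1})_{\beta_i}$, and with them $T'_{k+1}$, from $T'_k$ and the right-hand side.

By Theorem \ref{thm:poly}(a), the functionals $T_k$ satisfy \eqref{e:recursion} with vanishing right-hand side, and $T'_0=T_0$. It follows that $T'_k=T_k$ for $k\leq p-1$, and also for $k=p$ when $\zeta_{p-1}=0$. Since $T_k\neq0$, the theorem follows.
\end{proof}

Theorems \ref{thm:one}, \ref{thm:poly} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\begin{remark}\label{rem:lightcone}
Lorentz invariance cannot be dropped from Theorem \ref{thm:lower}. Consider a point of $\mathcal C$ where $\partial_iX^+=0$ and $P_-\neq0$ in null coordinates, such as a massless point-like configuration. Near it, the constraints can be solved for $P_+$ and $\partial_iX^-$. This replaces $H_0$ by $H=P_+-\chi$, with $\chi$ independent of those variables. The bracket of two such constraints has coefficient $(\partial H/\partial e_i)\cdot(\partial H/\partial P)$, which vanishes on $\mathcal C$ and does not depend on $P_+$ or $\partial_iX^-$. It is thus identically zero, and the constraints form a Lie algebra.
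\end{remark}

\section{Degenerate Branes --- Lorentz Covariance Alone}
On the whole phase space, part of the obstruction survives without any assumption on reparametrisations. By a \emph{local canonical transformation} we mean a transformation of the fields that preserves the symplectic form and the ghost number, and is given, together with its inverse, by local functions. These may depend explicitly on the point of $\Sigma$. Every invertible local redefinition of the constraints is induced by such a transformation.

\begin{theorem}\label{thm:lorentz}
Let $p\geq2$ and $D\geq p+2$. No Lorentz-equivariant local canonical transformation defined near $X=P=0$ takes $S_{\mathrm H}$ to a functional of rank at most one.
\end{theorem}

\begin{proof}
Such a transformation restricts to a canonical transformation of the fixed locus $X=P=0$ of the Lorentz group. On this locus $S_{\mathrm H}=S_1+T_p$, where
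\[
S_1=-\int(L_\xi c)\,b+\xi^j\partial_j\xi^i\,\beta_i .
\]
The linear part of the restricted transformation is canonical and preserves the rank, so we may assume that it is the identity. The formal logarithm of the transformation is then a sum of homogeneous symplectic vector fields. Each of them is Hamiltonian, as one sees by contracting with the Euler vector field. So the transformation acts on functionals as $\exp(\mathrm{ad}_K)$, where $K=\sum_{k\geq2}K_k$ and $K_k$ has degree $k$ both in the ghosts and in their momenta. The operator $\mathrm{ad}_{K_k}=\{K_k,\cdot\}$ raises the degree in the momenta by $k-1$.

If the transformed action had rank at most one, its restriction would equal $S_1$. We would then have
\[
T_p=\big(e^{-\mathrm{ad}_K}-1\big)S_1=-\left(1-\tfrac12\,\mathrm{ad}_K+\cdots\right)\{K,S_1\},
\]
and a comparison of the terms of lowest degree would give $T_p=-\{K_p,S_1\}$. All variational derivatives of $S_1$ vanish at $\xi=b=0$, so $T_p$ would vanish there. But $T_p$ is nonzero and depends on neither $\xi$ nor $b$.
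\end{proof}

\section{Conclusions}
The higher rank of relativistic branes is entirely due to degenerate configurations. Away from them, the brane has the constraint algebra of General Relativity and a BFV action of rank one, in any codimension and any Lorentzian target (Theorem \ref{thm:one}). A Born--Infeld field does not raise the rank (Theorem \ref{thm:DBI}). Once one degenerate point is admitted, locality and covariance force the terms $T_0,\dots,T_{p-1}$ of Henneaux's action (Theorem \ref{thm:lower}). The last term $T_p$ can be avoided exactly when $p$ is odd, by using the orientation of the brane (Theorem \ref{thm:poly}). In particular, the covariant rank of local bosonic gauge theories is unbounded.

These statements concern the canonical phase space of the brane, and we have not considered enlargements of it by auxiliary fields. If only Lorentz covariance is kept, Theorems \ref{thm:poly} and \ref{thm:lorentz} place the least rank in the canonical equivalence class of $S_{\mathrm H}$ between $2$ and $2\lfloor p/2\rfloor$. This settles that weaker version of the problem for $p=2,3$, and leaves it open for $p\geq4$.

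\appendix

\section{Formal covariants at a degenerate point}\label{app:formal}
Here we complexify $V$ and set $\Gamma=SL(p,\mathbb C)\times SO(D,\mathbb C)$. Dilations of the coordinates act on $V$ through the vector field
\[
\mathcal E=e_i\cdot\frac{\partial}{\partial e_i}+p\,P\cdot\frac{\partial}{\partial P}.
\]
We say that $f$ is \emph{homogeneous} of dimension $\lambda\in\mathbb R$ if $\mathcal Ef=\lambda f$. Let $\Oh$ be the ring of formal power series at a degenerate point $z_0\in\mathcal C$, and $\mathfrak m$ its maximal ideal.

\begin{proposition}\label{prop:formal}
Let $p\geq2$ and $D\geq p+2$, and let $W$ be a finite-dimensional rational representation of $\Gamma$. If $f\in\Oh\otimes W$ is homogeneous and equivariant under the Lie algebra of $\Gamma$, then $f$ is a polynomial.
\end{proposition}

\begin{proof}
We use the three invariants
\[
t_1=\g,\qquad t_2=P^2,\qquad t_3=\cof(g)^{ij}H_iH_j,
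\]
where $\cof(g)$ is the cofactor matrix. They vanish at $z_0$, and their dimensions are $d_1=d_2=2p$ and $d_3=4p$.

\emph{Step 1: generic orbits.} The Gram matrix of $(e_1,\dots,e_p,P)$ has entries $g_{ij}$, $H_i$, $P^2$ and determinant $t_1t_2-t_3$. Fix a value of $t$ with $t_1t_3(t_1t_2-t_3)\neq0$. As $p\geq2$, the group $SL(p,\mathbb C)$ acts transitively on the corresponding Gram matrices, with stabiliser $SO(p-1,\mathbb C)$. As $D\geq p+2$, Witt's theorem shows that $SO(D,\mathbb C)$ acts transitively on the tuples with a given such Gram matrix, with stabiliser $SO(D-p-1,\mathbb C)$. Hence a generic fibre of $t$ is a single closed orbit of $\Gamma$, whose stabilisers are connected and reductive.

\emph{Step 2: the critical set of $t$ has codimension at least two.} The tuples $(e_1,\dots,e_p,P)$ that are linearly dependent have codimension $D-p\geq2$. Away from them, the map to Gram matrices is a submersion. As functions of the Gram matrix, the $t_r$ have independent differentials whenever $\cof(g)^{ij}H_j\neq0$. Where $\g\neq0$, this condition fails only if all $H_i$ vanish, which has codimension $p\geq2$. On the hypersurface $\g=0$ it holds on a dense open set, since matrices of corank one are dense there.

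\emph{Step 3: scalars.} Let $f\in\Oh$ be invariant and homogeneous of dimension $\lambda$. By Step 1, the vector fields of $\Gamma$ span the kernel of $dt$ over the field $\mathbb C(V)$. Hence
\[
df=\sum_{r=1}^3f_r\,dt_r
\]
for unique elements $f_r$ of the fraction field of $\Oh$. By Cramer's rule, the product of $f_r$ with any $3\times3$ minor of $dt$ lies in $\Oh$. By Step 2, these minors have no common factor in the factorial ring $\Oh$, so $f_r\in\Oh$. Taking Lie derivatives of the displayed equation shows that $f_r$ is again invariant, and homogeneous of dimension $\lambda-d_r$. Contracting it with $\mathcal E$ gives
\begin{equation}\label{e:Euler}
\lambda f=\sum_rd_r\,t_r\,f_r .
\end{equation}
If $\lambda<0$, iterating \eqref{e:Euler} puts $f$ in every power of $\mathfrak m$, so $f=0$. If $\lambda=0$, the $f_r$ then vanish and $f$ is constant. If $\lambda>0$, induction on $\lceil\lambda\rceil$ shows that $f$ is a polynomial in $t$ without constant term. In particular, $f(z_0)=0$ in this case.

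\emph{Step 4: the general case.} For every equivariant polynomial map $\varphi\colon V\to W^*$, the pairing $\langle\varphi,f\rangle$ is a polynomial, by Step 3 applied to the homogeneous components of $\varphi$. Moreover, by equivariance, $f$ is annihilated by the generic stabiliser, that is, by the kernel of the action map $\operatorname{Lie}(\Gamma)\otimes\mathbb C(V)\to V\otimes\mathbb C(V)$. Together these form a linear system for $f$ with coefficients in $\mathbb C(V)$.

This system has at most one solution. Indeed, a generic point $z$ has a closed orbit and $\Gamma$ is reductive, so every equivariant regular map on the orbit extends to an equivariant polynomial map on $V$. The values $\varphi(z)$ therefore fill $(W^*)^{\Gamma_z}$. Since $\Gamma_z$ is connected and reductive, they separate the vectors of $W$ annihilated by $\operatorname{Lie}(\Gamma_z)$. It follows that $f$ is rational.

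Write $f=f_0/\rho$ in lowest terms. Since $f$ is a power series at $z_0$, we have $\rho(z_0)\neq0$. The polar divisor of $f$ is preserved by $\mathcal E$ and by the connected semisimple group $\Gamma$, so $\rho$ is homogeneous and invariant. By Step 3 its dimension is zero, and $\rho$ is constant.
\end{proof}

\section{A Born--Infeld identity}\label{app:BI}
The proof of Theorem \ref{thm:DBI} uses the fact that, for any covector $a$, the variation
\[
\delta F_{ij}=a_i\frac{\partial h}{\partial E^j}-a_j\frac{\partial h}{\partial E^i}
\qquad\text{gives}\qquad\delta h=g^{ij}a_i\kappa_j .
\]
Both sides are linear in $a$, so we may take $a$ even. We work at a point where $g$ is the identity matrix. Set $M=1-F^2$ and $y=ME$, so that
\[
h^2=\det(1+F)+E\cdot y,\qquad\frac{\partial h}{\partial E}=\frac yh,\qquad\kappa=FE .
\]
Consider first the variation $\delta F=ay^T-ya^T$. The antisymmetric part of $(1+F)^{-1}$ is $-FM^{-1}$, whence
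\[
\delta\det(1+F)=2\,(a\cdot\kappa)\det(1+F).
\]
Since $FM$ is antisymmetric we have $\kappa\cdot y=0$, and therefore
\[
\delta|\kappa|^2=2\,\kappa\cdot(\delta F\,E)=2\,(a\cdot\kappa)(E\cdot y).
\]
Adding the two, $\delta(h^2)=2(a\cdot\kappa)h^2$. Dividing the variation by $h$ gives $\delta h=a\cdot\kappa$.

\begin{thebibliography}{LvU97}

\bibitem[BV77]{BV77}
I.~A. Batalin and G.~A. Vilkovisky, \emph{Relativistic $S$-matrix of dynamical systems with boson and fermion constraints}, Phys. Lett. B \textbf{69} (1977), 309--312.

\bibitem[BT98]{BT98}
E.~Bergshoeff and P.~K. Townsend, \emph{Super D-branes revisited}, Nucl. Phys. B \textbf{531} (1998), 226--238.

\bibitem[Dir64]{Dir64}
P.~A.~M. Dirac, \emph{Lectures on Quantum Mechanics}, Belfer Graduate School of Science, Yeshiva University, New York, 1964.

\bibitem[EH09]{EH09}
J.~Eggers and J.~Hoppe, \emph{Singularity formation for time-like extremal hypersurfaces}, Phys. Lett. B \textbf{680} (2009), 274--278.

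\bibitem[FF78]{FF78}
E.~S. Fradkin and T.~E. Fradkina, \emph{Quantization of relativistic systems with boson and fermion first- and second-class constraints}, Phys. Lett. B \textbf{72} (1978), 343--348.

\bibitem[FV75]{FV75}
E.~S. Fradkin and G.~A. Vilkovisky, \emph{Quantization of relativistic systems with constraints}, Phys. Lett. B \textbf{55} (1975), 224--226.

\bibitem[FK87]{FK87}
K.~Fujikawa and J.~Kubo, \emph{On the quantization of membrane theories}, Phys. Lett. B \textbf{199} (1987), 75--80.

\bibitem[Hen83]{Hen83}
M.~Henneaux, \emph{Transition amplitude in the quantum theory of the relativistic membrane}, Phys. Lett. B \textbf{120} (1983), 179--182.

\bibitem[Hen85]{Hen85}
M.~Henneaux, \emph{Hamiltonian form of the path integral for theories with a gauge freedom}, Phys. Rep. \textbf{126} (1985), 1--66.

\bibitem[HT92]{HT92}
M.~Henneaux and C.~Teitelboim, \emph{Quantization of Gauge Systems}, Princeton University Press, 1992.

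\bibitem[Hop96]{Hop96}
J.~Hoppe, \emph{On M-algebras, the quantisation of Nambu-mechanics, and volume preserving diffeomorphisms}, arXiv:hep-th/9602020.

\bibitem[LvU97]{LvU97}
U.~Lindstr\"om and R.~von Unge, \emph{A picture of D-branes at strong coupling}, Phys. Lett. B \textbf{403} (1997), 233--238.

\bibitem[Mal77]{Mal77}
B.~Malgrange, \emph{Frobenius avec singularit\'es. 2. Le cas g\'en\'eral}, Invent. Math. \textbf{39} (1977), 67--89.

\bibitem[MT76]{MT76}
R.~Moussu and J.-C. Tougeron, \emph{Fonctions compos\'ees analytiques et diff\'erentiables}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976), 1237--1240.

\bibitem[Tei73]{Tei73}
C.~Teitelboim, \emph{How commutators of constraints reflect the spacetime structure}, Ann. Physics \textbf{79} (1973), 542--557.

\end{thebibliography}
\end{document}
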